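\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Entanglement Entropy of the Gross-Neveu Model\\ Beyond the Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We compute half-line entanglement entropies of the 1+1-dimensional Gross-Neveu model in the $1/N$ expansion, without a variational ansatz. At order $N$ we solve the gap equation exactly on a cone of arbitrary angle. This gives every R\'enyi entropy in closed form, including its universal constant. The Gaussian value is too large by an amount of order $N$ whenever the R\'enyi index differs from one. For the von Neumann entropy we also obtain the complete correction of order $N^0$ in closed form, and determine its dependence on the coupling.
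\end{abstract}

\tableofcontents

\section{Introduction}

Cotler and Mueller \cite{CM} estimated the half-line entanglement entropy of the Gross-Neveu model \cite{GN} by replacing the vacuum with an optimal Gaussian state. Their result is the entropy $-\frac N6\log(m\varepsilon)$ of $N$ free Dirac fermions with a variational mass $m$. The coefficient of this logarithm is fixed by the ultraviolet central charge \cite{CC}. The difference between the true vacuum and a Gaussian state of the same mass therefore lies in the constant term.

This term is universal once the cutoff is normalized at short distances \cite{CCD}. Let $M$ be the physical fermion mass, and let $S_n(\ell)$ be the R\'enyi entropy of an interval of length $\ell$ in one of the two vacua. For each $n$, define $\varepsilon$ by $S_n(\ell)=\frac N6(1+\frac1n)\log(\ell/\varepsilon)+o(1)$ as $M\ell\to0$. The half-line entropy is then
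\begin{equation}\label{def}
S_n=\tfrac12 S_n(\infty)=-\frac N{12}\Big(1+\frac1n\Big)\log (M\varepsilon)+s_n ,
\end{equation}
where $s_n$ is a regulator-independent number.

The constants $s_n$ are known for free fields \cite{CCD,BD}. Corner transfer matrices give exact half-chain entropies for some interacting models \cite{EER}, but in lattice units, which do not fix $s_n$. The entanglement spectrum of the Gross-Neveu model has been studied numerically \cite{Roose}, and the variational method has been extended to non-Gaussian trial states \cite{FM}.

The closest analytic work concerns large-$N$ vector models, mostly in 2+1 dimensions, where the replica saddle is known to be inhomogeneous \cite{MFS}. Whitsitt, Witczak-Krempa and Sachdev \cite{WWS} showed that the inhomogeneity drops out as $n\to1$, so that the von Neumann entropy is Gaussian at order $N$. Their argument also applies in 1+1 dimensions. It gives neither the R\'enyi entropies, which they left as an open problem, nor the term of order $N^0$.

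In this paper we obtain both for the 1+1-dimensional model. For every $n>0$,
\begin{equation}\label{main1}
s_n=N\left[\Big(1+\frac1n\Big)\Big(\frac{\log2}{12}+\zeta'(-1)\Big)+\frac{\log n}{12\,n(n-1)}\right]+O(N^0).
\end{equation}
For the von Neumann entropy, with $\gamma$ denoting Euler's constant,
\begin{equation}\label{main2}
s_1=N\left[\frac1{12}+\frac{\log 2}{6}+2\zeta'(-1)\right]+\left[\frac1{16}+\frac{\gamma}{24}+\frac{5\log2}{24}+\frac32\zeta'(-1)\right]+O(1/N).
\end{equation}
We work within the replica method and the renormalized $1/N$ expansion, and make no further approximation.

Section 2 sets up the calculations on the cone and the sphere and illustrates them with a free Dirac field. Section 3 solves the cone problem by means of a sum rule that makes the effective action exactly quadratic. Section 4 derives (\ref{main1}) and evaluates the fluctuation determinant on the sphere. Section 5 renormalizes that determinant to obtain (\ref{main2}). An appendix supplies the asymptotic estimates and constructs the saddle.

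\section{Cone and Sphere Methods for Fermions}

\subsection{Formalism}

We use the Euclidean Lagrangian
\begin{equation}
\mathcal L=\overline\Psi(\gamma^\mu\partial_\mu+\sigma)\Psi+\frac{N}{2\lambda}\sigma^2,\qquad \lambda=g^2N,
\end{equation}
for $N$ Dirac fermions. At leading order the vacuum is $\sigma=m>0$. If spatial momenta are cut off at $\Lambda_s$, the gap equation reads $\pi/\lambda=\log(2\Lambda_s/m)$.

\paragraph{The cone.} The reduced density matrix satisfies $\Tr\rho^n=Z_n/Z_1^n$, where $Z_n$ is the partition function on a cone of angle $2\pi n$. Let $NF_n[\sigma]$ be the action obtained by integrating out the fermions, minus its value at $\sigma=m$. Then
\begin{equation}\label{saddle}
\log\Tr\rho^n=N\log\Tr\rho_D^n-N\min_\sigma F_n[\sigma]+O(N^0),
\end{equation}
where $\rho_D$ belongs to one free Dirac field of mass $m$. The first term is the Gaussian approximation. By asymptotic freedom, the analogue of the second term for an interval vanishes as $m\ell\to0$. At this order $\varepsilon$ is therefore the same as in the free theory.

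It suffices to minimize over rotationally symmetric fields. To see this, regulate only the radial direction and treat the angle $\varphi$ as time. The determinant is the trace of a product of factors $e^{-d\varphi\,H[\sigma(\cdot,\varphi)]}$ with $H$ hermitian. H\"older's inequality for traces bounds $\log|\det|$ by the angular average of $\log\Tr e^{-2\pi nH[\sigma(\cdot,\varphi)]}$. The $\sigma^2$ term and its counterterm are themselves angular averages. Hence $\re F_n[\sigma]$ is at least the average action of the symmetric profiles $\sigma(\cdot,\varphi)$.

Put $r=e^\tau$, $\Delta(\tau)=r\sigma(r)$ and $\Delta_0=mr$. We consider real smooth profiles for which $\Delta-\Delta_0$ and its derivatives are $O(r^c)$ as $r\to0$ and $O(e^{-cr})$ as $r\to\infty$, for some $c>0$. After a Weyl rescaling, the Dirac equation at angular frequency $p$ is
\begin{equation}\label{dirac}
\partial_\tau\chi=(p\,\sigma_3+\Delta\,\sigma_1)\chi ,
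\end{equation}
with Pauli matrices $\sigma_1,\sigma_3$. The allowed frequencies are $\pm p_k$, where $p_k=(k-\frac12)/n$ and $k\geq1$.

Let $u$ be the solution behaving as $e^{p\tau}(1,0)^T$ at the tip. Let $w$ be the solution decaying at infinity, normalized there to agree with the function $w_0$ in (\ref{bessel}) below. The Jost function is the Wronskian
\begin{equation}
a(p)=w_1u_2-w_2u_1 .
\end{equation}
The solution $w$ is entire in $p$ and obeys $w(-p)=-\sigma_1w(p)$. Near the imaginary axis,
\begin{equation}\label{connect}
w=a(-p)\,u-a(p)\,\tilde u,\qquad \tilde u(p)=\sigma_1u(-p).
\end{equation}
The identity $\partial_\tau(\chi^\dagger\sigma_3\chi)=2\re p\;\chi^\dagger\chi$ excludes zeros of $a$ in $\re p>0$. Equation (\ref{connect}) excludes them on the axis, where $a(-p)=\overline{a(p)}$. We write $L=\log a$ and $\Phi=L-L_0$, where the subscript $0$ refers to $\Delta_0$.

By the Gelfand-Yaglom formula, each mode contributes $a(p_k)/a_0(p_k)$ to the ratio of determinants. A cutoff $p_k<P$, with $nP$ an integer, is a local cutoff $\Lambda_s=P/r$. The only divergence is the logarithm multiplying $\int\sigma^2$, so the renormalized action is
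\begin{equation}\label{Fn}
F_n=\lim_{P\to\infty}\Big\{n\int d\tau\,\Big(\log\frac{2P}{m}-\tau\Big)(\Delta^2-\Delta_0^2)-2\sum_{p_k<P}\Phi(p_k)\Big\}.
\end{equation}

\paragraph{The sphere.} For $n=1$ we can use a smooth geometry. Let $\mathcal F(R)=-\log Z$ on a sphere of radius $R$. The entanglement entropy of half of the equator is \cite{BCS}
\begin{equation}\label{dS}
S_{\rm dS}(R)=-\big(1-\tfrac12R\,\partial_R\big)\mathcal F(R)+\text{const},
\end{equation}
with a constant independent of $R$. Terms proportional to $R^2$ drop out, and we discard them throughout. What remains of $\mathcal F$ behaves as $-\frac N3\log R+f_{UV}$ for $MR\to0$, and tends to $f_{IR}$ for $MR\to\infty$.

In the first limit, the conformal map of \cite{CHM} gives $S_{\rm dS}=\frac N3\log(2R/\varepsilon)$. In the second, the two endpoints decouple and $S_{\rm dS}=2S_1$. Here we keep one vacuum; keeping both adds $\log2$ to each side of (\ref{dS}). Eliminating the constant gives
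\begin{equation}\label{s1}
2s_1=\frac N3\log(2M)+\frac N6+f_{UV}-f_{IR}.
\end{equation}

\subsection{The Free Dirac Field}

For $\Delta=\Delta_0$ the solutions are Bessel functions of argument $mr$:
\begin{equation}\label{bessel}
u_0=a_0\sqrt{\pi mr}\begin{pmatrix}I_{p-1/2}\\ I_{p+1/2}\end{pmatrix},\qquad
w_0=\sqrt{\frac{mr}\pi}\begin{pmatrix}K_{p-1/2}\\ -K_{p+1/2}\end{pmatrix},\qquad
a_0=\frac{\Gamma(\frac12+p)}{\sqrt{2\pi}}\Big(\frac2m\Big)^p .
\end{equation}
The free moments follow from the known expectation values of $U(1)$ twist fields \cite{LZ,CCD}:
\begin{equation}\label{free}
\log\Tr\rho_D^n=\frac{n-n^{-1}}{12}\log\frac{m\varepsilon}2+\int_0^\infty\frac{dx}x\left[\frac1{2\sinh x\sinh\frac xn}-\frac n{2\sinh^2x}-\frac{n-n^{-1}}{12}e^{-2x}\right].
\end{equation}

On the sphere, the Dirac eigenvalues are $\pm ik/R$ for $k\ge1$, each with multiplicity $2k$. For constant $\sigma=\xi/R$, the action per color, including the $\sigma^2$ term and measured from $\xi=0$, is
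\begin{equation}\label{V}
\begin{split}
V(\xi)&=-2\log|\mathsf G(1+i\xi)|^2+2\xi^2(1-\log mR),\\
V'(\xi)&=4\xi\,[\re\psi(1+i\xi)-\log mR].
\end{split}
\end{equation}
Here $\mathsf G$ is the Barnes function and $\psi$ is the digamma function. At $\xi=mR\gg1$ we have $V=-m^2R^2+\frac13\log mR-4\zeta'(-1)+o(1)$. For one free field, therefore,
\begin{equation}\label{ffree}
f_{IR}-f_{UV}=\tfrac13\log m-4\zeta'(-1).
\end{equation}
Equation (\ref{s1}) gives $s_1=\frac1{12}+\frac16\log2+2\zeta'(-1)=-0.131984\ldots$. One Dirac endpoint counts as two Majorana endpoints, and this number is indeed the Ising saturation constant found in \cite{CCD}.

\section{Exact Calculations for the Gross-Neveu Model on the Cone}

Following the idea of Dashen, Hasslacher and Neveu \cite{DHN}, we trade the field for its scattering data. Section \ref{appA} shows that $\Phi$ and its $p$-derivative are $O(1/p)$ in $\re p\ge0$, up to logarithms. By the Paley-Wiener theorem there is a real function $h$, with $h$ and $xh$ square integrable, such that
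\begin{equation}\label{h}
\Phi(p)=\int_0^\infty dx\,h(x)\,e^{-2px}.
\end{equation}

\subsection{A Sum Rule for the Effective Action}

We will show that
\begin{equation}\label{sumrule}
F_1=\int_0^\infty dx\;x\,h(x)^2 .
\end{equation}
This is a relative of the strong Szeg\H{o} identity for Dirac systems with a decaying potential on a half-line \cite{Denisov}. Our potential grows exponentially and $F_1$ requires renormalization, so we derive it directly.

Denote $p$-derivatives by dots, and define
\begin{equation}\label{bilinears}
b(p)=\frac{u^T\sigma_3w}{a},\qquad \alpha(p)=\frac{\dot u^T\sigma_3w-u^T\sigma_3\dot w}{a}.
\end{equation}
Both are analytic in $\re p\geq0$. Varying the Wronskian gives $\delta\Phi=\int b\,\delta\Delta\,d\tau$. We also set $\mathcal A=\int\alpha\,\delta\Delta\,d\tau$. Section \ref{appA} shows that, uniformly in $\re p\ge0$,
\begin{equation}\label{asym}
\delta\Phi\simeq\frac1p\int d\tau\,\Delta\,\delta\Delta,\qquad
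\mathcal A\simeq\frac1p\int d\tau\,\Delta\,\delta\Delta\Big(2\tau-\log\frac{2p}m\Big),
\end{equation}
with errors $O(p^{-2})$ up to logarithms.

Divide (\ref{connect}) by $a(p)a(-p)$ and apply the linear map $\chi\mapsto\dot\chi^T\sigma_3w-\chi^T\sigma_3\dot w$ to both sides. The result is
\[
[\dot L(-p)-\dot L(p)]\,[b(p)-b(-p)]=\alpha(p)-\dot L(p)b(p)+\alpha(-p)-\dot L(-p)b(-p).
\]
Integrating against $\delta\Delta$, we find on the imaginary axis
\begin{equation}\label{key}
\dot L(p)\,\delta\Phi(-p)+\dot L(-p)\,\delta\Phi(p)=\mathcal A(p)+\mathcal A(-p).
\end{equation}

Let $Q$ be the right side of (\ref{sumrule}). Parseval's formula gives
\begin{equation}
\delta Q=-\frac1\pi\lim_{P\to\infty}\int_{-P}^Pd\omega\;\delta\Phi(-i\omega)\,\big[\dot L(i\omega)-\dot L_0(i\omega)\big],
\end{equation}
where we take $P$ to be an integer. By (\ref{key}), the term containing $\dot L$ equals $-\frac1\pi\int_{-P}^P\mathcal A(i\omega)\,d\omega$. We deform the contour to the right semicircle $|p|=P$ and use (\ref{asym}) to obtain
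\begin{equation}\label{part1}
\int d\tau\,\Delta\,\delta\Delta\Big(\log\frac{2P}m-2\tau\Big)+o(1).
\end{equation}

The other term is $\frac1{\pi i}\int_{-iP}^{iP}\delta\Phi(p)\dot L_0(-p)\,dp$. By (\ref{bessel}),
\[
\dot L_0(-p)=\dot L_0(p)-\pi\tan\pi p,\qquad \dot L_0(p)=\log(2p/m)+O(p^{-2}).
\]
The same deformation now crosses poles of unit residue at $p=k-\frac12$. On the semicircle, $\tan\pi p$ is bounded and tends to $\pm i$ on the two halves, whose contributions cancel. This term is therefore
\begin{equation}\label{part2}
\log\frac{2P}m\int d\tau\,\Delta\,\delta\Delta-2\sum_{k=1}^P\delta\Phi(k-\tfrac12)+o(1).
\end{equation}
The sum of (\ref{part1}) and (\ref{part2}) is the variation of (\ref{Fn}) at $n=1$. The estimates are uniform along the straight path from $\Delta_0$ to $\Delta$, and $Q=F_1=0$ at $\Delta_0$. This proves (\ref{sumrule}).

\subsection{Solution of the Gap Equation}

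In $F_n-nF_1$ the terms containing $\Delta^2$ cancel. We insert (\ref{h}) in the remaining sums and use
\[
2\sum_{p_k<P}e^{-2p_kx}=\frac{1-e^{-2Px}}{\sinh(x/n)} .
\]
Choose the two cutoffs to differ by at most one. The cutoff-dependent part of the combined kernel is then $O(e^{-2(P-1)x})$, and drops out in the limit. Thus $F_n-nF_1=-2n\int x\,h\,h_n\,dx$, where
\begin{equation}
h_n(x)=\frac1{2x}\left[\frac1{n\sinh(x/n)}-\frac1{\sinh x}\right].
\end{equation}
With the sum rule, we can complete the square:
\begin{equation}\label{square}
F_n=n\int_0^\infty dx\;x\,(h-h_n)^2-D_n,\qquad
D_n=\frac n4\int_0^\infty\frac{dx}x\left[\frac1{n\sinh(x/n)}-\frac1{\sinh x}\right]^2 .
\end{equation}
Hence $F_n\geq-D_n$, with equality exactly when $h=h_n$.

Binet's formula, in the form
\[
\log\frac{\Gamma(\frac12+z)}{\sqrt{2\pi}}=z\log z-z+\int_0^\infty\frac{dx}{2x}\Big(\frac1{\sinh x}-\frac1x\Big)e^{-2zx},
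\]
shows that $h=h_n$ corresponds to the Jost function
\begin{equation}\label{an}
a_n(p)=\left[\frac{\Gamma(\frac12+np)}{\sqrt{2\pi}}\right]^{1/n}\Big(\frac2{nm}\Big)^p,\qquad |a_n(i\omega)|^{-2}=(2\cosh\pi n\omega)^{1/n}.
\end{equation}
Section \ref{appB} constructs a profile $\Delta_*=r\sigma_*$ in our class with this Jost function. It is a global minimum of the action, and so
\begin{equation}\label{min}
\min_\sigma F_n=-D_n .
\end{equation}
The condensate $\sigma_*$ approaches $m$ exponentially at large $r$. Near the tip,
\begin{equation}\label{tip}
\sigma_*(r)\sim\frac m{\Gamma(1/n)}\left[mr\log\frac1{mr}\right]^{\frac1n-1}.
\end{equation}
It diverges there for $n>1$ and vanishes for $n<1$.

\section{Entanglement Entropy Calculations}

\subsection{R\'enyi Entropies at Order $N$}

Insert (\ref{free}) and (\ref{min}) in (\ref{saddle}). The cross term in $D_n$ cancels the first term of the integrand in (\ref{free}). Using $\int_0^\infty x^{s-1}\sinh^{-2}x\,dx=2^{2-s}\Gamma(s)\zeta(s-1)$, continued from $\re s>2$, the remaining integral is
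\[
\lim_{s\to0}2^{-s}\Gamma(s)\Big[(n^{s-1}-n)\zeta(s-1)-\frac{n-n^{-1}}{12}\Big]=-\Big(n-\frac1n\Big)\zeta'(-1)-\frac{\log n}{12n}.
\]
We arrive at
\begin{equation}
\log\Tr\rho^n=N\left\{\Big(n-\frac1n\Big)\Big[\frac1{12}\log\frac{m\varepsilon}2-\zeta'(-1)\Big]-\frac{\log n}{12\,n}\right\}+O(N^0).
\end{equation}
Division by $1-n$ gives (\ref{main1}). The limit $n\to1$ agrees with the sphere calculation of Section 2.2.

At equal mass, the error of the Gaussian approximation is
\begin{equation}
S_n^{\rm Gauss}-S_n=\frac{ND_n}{n-1}+O(N^0).
\end{equation}
Since $D_n>0$ for $n\neq1$, the Gaussian value of the replica free energy $-\log\Tr\rho^n$ is always too large. The Gaussian entropy itself is too large for $n>1$ and too small for $n<1$. For example, $s_2/N=-0.1326\ldots$, whereas the Gaussian value is $-0.1153\ldots$.

The limit $n\to0$ provides a check that does not use the sum rule. The cone is then locally a thermal cylinder of circumference $\beta=2\pi nr$. The free energy density per color satisfies
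\[
\partial_\sigma f=\frac\sigma\pi\Big[\log\frac\sigma m+k(\beta\sigma)\Big],\qquad k(y)=2\sum_{j\geq1}(-1)^{j+1}K_0(jy).
\]
We minimize locally and change variables to $y=\beta\sigma$ and $t=\log(m/\sigma)$. The gain in action is
\[
\int_0^\infty\frac{\beta\,d\beta}{2\pi n}\big[f(m)-\min_\sigma f\big]=\int_0^\infty\frac{y\,dy}{2\pi^2n}\int_0^{k(y)}dt\,[k(y)-t]=\frac1{4\pi^2n}\int_0^\infty k(y)^2\,y\,dy .
\]
The Hankel transform of $k$ is $q^{-2}-\pi/(q\sinh\pi q)$. By Parseval's formula, the gain equals
\[
\frac1{4n}\int_0^\infty\frac{dx}x\Big(\frac1x-\frac1{\sinh x}\Big)^2=\frac{1-\log2}{12\,n}.
\]
This is exactly the small-$n$ limit of $D_n$.

\subsection{Fluctuations of the Condensate on the Sphere}

We turn to the von Neumann entropy at order $N^0$. By (\ref{V}), the saddle on the sphere is $\xi=0$ for $mR<e^{-\gamma}$; see also \cite{ELOS}. For large $R$ it is
\begin{equation}\label{xi}
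\xi=mR\,\Big[1-\frac1{12m^2R^2}+\cdots\Big].
\end{equation}
The shift from $mR$ changes $V$ by $O(R^{-2})$. The order-$N$ part of $f_{IR}-f_{UV}$ is therefore $N$ times (\ref{ffree}).

Let $NG_l/\pi$ be the eigenvalue of the quadratic form for $\sigma$ on spherical harmonics of degree $l$. The next term in the free energy is
\begin{equation}\label{F1}
\mathcal F_1=\sum_{\nu<\Lambda R}\nu\log\frac{G_l}\Theta,\qquad \nu=l+\tfrac12,\qquad\Theta=\log\frac\Lambda m .
\end{equation}
The fermion loops have already been renormalized, and $\Lambda$ cuts off only the $\sigma$ modes. We take $\Lambda R$ to be an integer and omit terms that vanish as $\Theta\to\infty$. The normalization by $\Theta$ affects only the $R^2$ term.

On the unit sphere, the fermion propagator at geodesic distance $\vartheta$ is $A+B\,\gamma^\mu \hat n_\mu$ times the parallel transporter, with $\hat n$ the unit tangent. Its coefficients obey \cite{Muck}
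\[
A'-\tfrac12\tan\tfrac\vartheta2\,A+\xi B=0,\qquad B'+\tfrac12\cot\tfrac\vartheta2\,B+\xi A=0.
\]
They are regular at $\vartheta=\pi$, and $B\sim1/(2\pi\vartheta)$ at short distance. Write $s=\sin\vartheta$, $X=s(B^2-A^2)$, $Y=s(B^2+A^2)$ and $Z=2sAB$. Then
\[
X'=-Y/s,\qquad Y'=-X/s-2\xi Z,\qquad Z'=-2\xi Y .
\]
With point splitting at $\vartheta_0\to0$, the gap equation and the kernel are
\begin{equation}\label{kernel}
\frac\xi\lambda=2A(\vartheta_0),\qquad G_l=\frac\pi\lambda-4\pi^2\int_{\vartheta_0}^\pi d\vartheta\,X\,P_l(\cos\vartheta).
\end{equation}
In particular $G_0=V''(\xi)/4$.

\paragraph{Small radius.} At $\xi=0$ we have $A=0$ and $B=1/(4\pi\sin\frac\vartheta2)$. Thus $G_l-G_0=\frac12\int_{-1}^1dc\,(1-P_l(c))/(1-c)$, which gives
\[
G_l=t+\psi(\nu+\tfrac12)=t+\log\nu+\frac1{24\nu^2}+O(\nu^{-4}),\qquad t=\log\frac1{mR}.
\]
Apply the Euler-Maclaurin formula to (\ref{F1}). The integral formed from $t+\log\nu$ is proportional to $R^2$. The endpoint terms give $\frac1{24}\log(t/\Theta)+O(1/t)$. The $\nu^{-2}$ correction gives $\frac1{24}\log(\Theta/t)+O(1/t)$. These cancel, so the order-$N^0$ contribution is
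\begin{equation}\label{fuv}
f_{UV}^{(1)}=0 .
\end{equation}

\paragraph{Large radius.} With primes denoting $\vartheta$-derivatives, Legendre's equation implies
\[
\big[s(P_l''-4\xi^2P_l)X+P_l'Y+2\xi P_lZ\big]'=-X\big[l(l+1)sP_l'+4\xi^2(sP_l)'\big].
\]
The bracket on the left vanishes at $\pi$. At $\vartheta_0$ it equals $-[l(l+1)+4\xi^2]/4\pi^2+2\xi A(\vartheta_0)/\pi+o(1)$. On the right we use
\[
(2l+1)sP_l'=l(l+1)(P_{l+1}-P_{l-1}),\qquad(2l+1)(sP_l)'=(l+1)^2P_{l+1}-l^2P_{l-1}.
\]
After integration, $A(\vartheta_0)$ cancels against $1/\lambda$ by (\ref{kernel}). We are left with the exact recursion
\begin{equation}\label{rec}
(l+1)^2(l^2+4\xi^2)\,G_{l+1}-l^2\big[(l+1)^2+4\xi^2\big]G_{l-1}=(2l+1)\big[l(l+1)+4\xi^2\big].
\end{equation}
The case $l=0$ gives $G_1=1$, and (\ref{V}) gives $G_0=1-1/(6\xi^2)+O(\xi^{-4})$.

Put $z=\nu/2\xi$ and $G_l=g_0(z)+g_1(z)/(2\xi)^2+\cdots$. Expanding (\ref{rec}), we find
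\begin{align*}
z(1+z^2)g_0'+g_0&=1+z^2,\\
z^2(1+z^2)g_1'+zg_1&=-\tfrac14z-\tfrac14(1-2z^2)g_0'-\tfrac12zg_0''-\tfrac16z^2(1+z^2)g_0''' .
\end{align*}
With $z=\sinh\theta$ and $T=\tanh\theta$, the solutions regular at $z=0$ are
\begin{equation}
g_0=\frac\theta T,\qquad g_1=\frac{3-17T^2+6T^4}{24T^2}-\frac{\theta\,(1+3z^2)}{8Tz^2(1+z^2)^2}.
\end{equation}
Near zero, $g_0=1+z^2/3+\cdots$ and $g_1=-\frac34+\cdots$. These reproduce both initial values $G_0$ and $G_1$, so no homogeneous solution of (\ref{rec}) enters at this order.

Now eliminate $\xi$ with (\ref{xi}), and redefine $\theta$ by $\sinh\theta=\nu/2mR$. Then
\[
G_l=\theta\coth\theta\,\Big[1+\frac{J(\theta)}{(2mR)^2}+\cdots\Big],\qquad
J=\frac{1-2\tanh^2\theta}{8\theta\sinh\theta\cosh\theta}-\frac{1+3\sinh^2\theta}{8\sinh^2\theta\cosh^4\theta}-\frac1{3\cosh^2\theta}.
\]
The Euler-Maclaurin formula gives
\[
f_{IR}^{(1)}=-\frac1{24}\log\Theta+\int_0^\Theta d\theta\,J\sinh\theta\cosh\theta .
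\]
The last two terms of $J$ have the primitive $-\frac18(\log\tanh\theta-\cosh^{-2}\theta)-\frac13\log\cosh\theta$. For the first term we need
\[
\kappa=\lim_{\Theta\to\infty}\Big[\int_0^\Theta\frac{\tanh^2\theta}\theta\,d\theta-\log\Theta\Big]=\gamma+\frac73\log2+12\zeta'(-1).
\]
This follows by expanding $\int_0^\infty\theta^{s-1}\cosh^{-2}\theta\,d\theta=2^{2-s}(1-2^{2-s})\Gamma(s)\zeta(s-1)$ at $s=0$. Collecting terms,
\begin{equation}\label{fir}
f_{IR}^{(1)}=-\frac{\Theta-\log2}3-\frac16\log\Theta-\frac18-\frac\kappa4 .
\end{equation}

\section{Renormalization and the Entanglement Entropy}

\subsection{The Entropy in Terms of the Physical Mass}

It remains to express $m$ through $M$. The $1/N$ correction to the mass is known \cite{FNW}, but we need it with the cutoff used in (\ref{F1}).

In a constant flat background, the inverse $\sigma$ propagator is $\frac N\pi[\log(\sigma/m)+\theta\coth\theta]$, where $|k|=2\sigma\sinh\theta$. Its logarithmic derivative with respect to $\log\sigma$, at $\sigma=m$, is $\cosh^{-2}\theta$. The leading potential has curvature $N/\pi$, so its minimum moves by
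\[
\frac{\delta\sigma}m=-\frac1N\int_0^\Theta\tanh\theta\,d\theta=-\frac{\Theta-\log2}N .
\]
The on-shell fermion self-energy, evaluated at $p^2=-m^2$, is
\[
\Sigma=-\frac\pi N\int_{|k|<\Lambda}\frac{d^2k}{(2\pi)^2}\,\frac{\tanh\theta}\theta\,\frac{2m-p\cdot k/m}{k^2+2p\cdot k}.
\]
The angular average of the last factor is $(\coth\theta-1)/2m$. Hence
\[
\frac\Sigma m=-\frac1N\int_0^\Theta\frac{1-e^{-2\theta}}{2\theta}\,d\theta=-\frac{\log2\Theta+\gamma}{2N}.
\]
Adding the two contributions,
\begin{equation}\label{mass}
N\log\frac Mm=-(\Theta-\log2)-\frac12(\log2\Theta+\gamma)+O(1/N).
\end{equation}

We now substitute (\ref{ffree}), (\ref{fuv}), (\ref{fir}) and (\ref{mass}) into (\ref{s1}). The order-$N^0$ part of $2s_1$ is
\begin{equation}
\frac N3\log\frac Mm-f_{IR}^{(1)}=\frac18+\frac\kappa4-\frac{\gamma+\log2}6=\frac18+\frac\gamma{12}+\frac{5\log2}{12}+3\zeta'(-1).
\end{equation}
Both divergences, $\Theta$ and $\log\Theta$, have cancelled between a sphere calculation and an independent flat-space calculation. This establishes (\ref{main2}). In decimals,
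\begin{equation}
S_1=-\frac N6\log(M\varepsilon)-0.131984\,N-0.017175+O(1/N).
\end{equation}

\subsection{Dependence on the Coupling}

Define a running coupling $\lambda_R=Ng_R^2$ by replacing $\Lambda$ with $\mu$ and $\Theta$ with $\pi/\lambda_R$ in (\ref{mass}):
\[
\log\frac\mu M=\Big(1+\frac1N\Big)\frac\pi{\lambda_R}+\frac1{2N}\Big(\log\frac\pi{2\lambda_R}+\gamma\Big).
\]
At fixed $M$ it obeys
\[
\mu\frac{d\lambda_R}{d\mu}=-\Big(1-\frac1N\Big)\frac{\lambda_R^2}\pi+\frac{\lambda_R^3}{2\pi^2N}+O(N^{-2}).
\]
This agrees with the two-loop beta function \cite{Wetzel}. The variational beta function of \cite{CM} has $1-\frac1{2N}$ in the first term and lacks the second.

In terms of this coupling,
\begin{equation}
S_1=\frac{(N+1)\pi}{6\lambda_R}+\frac1{12}\Big(\log\frac\pi{2\lambda_R}+\gamma\Big)-\frac N6\log(\mu\varepsilon)+s_1+O(1/N).
\end{equation}
At fixed $\mu\varepsilon$, both coupling-dependent terms are decreasing and convex in $g_R$. The monotonicity and convexity found in \cite{CM} thus hold in the interacting vacuum through order $N^0$. Along a renormalization group trajectory at fixed $\varepsilon$, the explicit dependence on $\mu$ cancels the running of $\lambda_R$, and $S_1$ is constant.

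\section{Conclusions}

We have determined all half-line R\'enyi entropies of the Gross-Neveu model at order $N$, and the von Neumann entropy through order $N^0$, including their universal constants. In each case this is the first order at which the vacuum differs from a Gaussian state of the same mass. For $n\neq1$ the difference comes from a deformation of the condensate near the entangling point. For $n=1$ it comes from fluctuations of the condensate.

We have not computed the order-$N^0$ term for $n\neq1$, which requires the fluctuation determinant around $\sigma_*$. Integrability may help with it. In radial time, (\ref{Fn}) is a BCS functional whose inverse coupling is linear in time, and the real-time version of such a model is known to be solvable \cite{ZWPY}.

\section{Appendix: Scattering Theory on the Cone}

\subsection{Large-$p$ Estimates}\label{appA}

Let $\tilde b$ and $\tilde\alpha$ be the bilinears (\ref{bilinears}) with $\sigma_3$ replaced by $-\sigma_1$. Differentiating twice with (\ref{dirac}) gives
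\begin{equation}\label{ibp}
b=\frac\Delta p\,\tilde b+\frac{\partial_\tau^2b}{4p^2},\qquad\alpha=\frac\Delta p\,\tilde\alpha+\frac{\partial_\tau^2\alpha}{4p^2}.
\end{equation}
Write $\widetilde O$ for a bound valid up to powers of $\log|p|$. We estimate the solutions in $\re p\geq-1/\log|p|$. Cauchy's inequality then controls their $p$-derivatives in $\re p\geq0$.

Consider first the window $|p|^{-C}\leq r\leq C\log|p|$, with $C$ large. There $\Delta$ and $\partial_\tau\Delta$ are $\widetilde O(1)$. The functions $\hat u=e^{-p\tau}u$ and $\hat w=-e^{p\tau}w/a_0$ satisfy
\[
\partial_\tau\hat u_1=\Delta\hat u_2,\quad \partial_\tau\hat u_2=-2p\hat u_2+\Delta\hat u_1,\qquad
\partial_\tau\hat w_2=\Delta\hat w_1,\quad \partial_\tau\hat w_1=2p\hat w_1+\Delta\hat w_2 .
\]
Integrate $\hat u$ forward from the tip. Integrate $\hat w$ backward from the outer edge of the window, where the series for $K_\nu$ gives $\hat w_2=1+\widetilde O(1/p)$ and $\hat w_1=\widetilde O(1)$. The exponential kernels are bounded within the window. One integration by parts in the resulting Volterra equations yields
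\[
\hat u_1,\ \hat w_2=1+\widetilde O(1/p),\qquad\hat u_2=\widetilde O(1/p),\qquad\hat w_1=\widetilde O(1).
\]
Since $a/a_0=\hat u_1\hat w_2-\hat u_2\hat w_1$, both $\Phi$ and $\dot\Phi$ are $\widetilde O(1/p)$. Moreover,
\[
b,\ \alpha=\widetilde O(1),\qquad\tilde b=1+\widetilde O(1/p),\qquad\tilde\alpha=2\tau-\log\frac{2p}m+\widetilde O(1/p).
\]

Outside the window, $\Delta-\Delta_0$ and $\delta\Delta$ are $O(|p|^{-cC})$ and continue to decay exponentially. The four bilinears are bounded there by a fixed power of $|p|+|\tau|+r$. Near the tip this follows from the same Volterra equations. At large $r$ it follows from the uniform asymptotics of Bessel functions \cite{Olver}, which bound the unperturbed Green function polynomially, and from the Born series in $\Delta-\Delta_0$. For large $C$ the tails are therefore negligible, both in the integrals and in the initial data for $\hat w$.

Finally, integrate (\ref{ibp}) against $\delta\Delta$ and move both derivatives onto $\delta\Delta$. This gives (\ref{asym}).

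\subsection{Construction of the Saddle}\label{appB}

We use the Gelfand-Levitan method in Riemann-Hilbert form. The functions $e(\tau,\omega)=w_0(\tau,i\omega)/|a_0(i\omega)|$ are the continuum eigenfunctions of the free problem. They satisfy
\begin{equation}\label{CD}
\int_{-\infty}^\infty e(\omega')^\dagger e(\omega)\,d\tau=2\pi\delta(\omega-\omega'),\qquad
\int_\tau^\infty e(\omega')^\dagger e(\omega)\,d\tau'=\frac{e(\omega')^\dagger\sigma_3e(\omega)}{i(\omega'-\omega)} .
\end{equation}
The second integral, divided by $2\pi$, is thus the kernel of an operator $\Pi_\tau$ with $0\leq\Pi_\tau\leq1$. Put
\[
\eta(\omega)=\frac{(2\cosh\pi n\omega)^{1/n}}{2\cosh\pi\omega}-1 .
\]
This function decays exponentially and satisfies $\inf\eta>-1$. Hence $1+\Pi_\tau^{1/2}\eta\,\Pi_\tau^{1/2}$ is strictly positive. The linear equation $(1+\Pi_\tau\eta)E=e$ then has a unique solution with $E-e\in L^2$, and it is smooth in $\tau$. Define
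\[
\mathcal M(\tau,p)=1+\int\frac{d\omega}{2\pi}\,\frac{\eta\,E\,e^\dagger\sigma_3}{p-i\omega}.
\]
By (\ref{CD}), $\mathcal Me=E$ on the imaginary axis. The boundary values from the right and left are therefore related by $\mathcal M_+=\mathcal M_-(1+\eta\,ee^\dagger\sigma_3)$. Since $e^\dagger\sigma_3e=0$, the jump has unit determinant, and $\det\mathcal M=1$.

The jump is independent of $\tau$ in a basis of free solutions. By Liouville's theorem, $\mathcal M$ maps free solutions to solutions of (\ref{dirac}) with
\begin{equation}\label{Dstar}
\Delta_*(\tau)=me^\tau+\frac1\pi\int d\omega\;\eta(\omega)\,E_2(\tau,\omega)\,\overline{e_1(\tau,\omega)} .
\end{equation}
The symmetries $\mathcal M(\bar p)=\overline{\mathcal M(p)}$ and $\mathcal M(-p)=\sigma_1\mathcal M(p)\sigma_1$, inherited from the jump, ensure that the potential is a real multiple of $\sigma_1$.

At large $r$, the function $e$ is exponentially small for $|\omega|<mr/2$, and $\eta$ is exponentially small elsewhere. So $\Delta_*-\Delta_0$ and its derivatives are $O(e^{-cr})$, and $w=\mathcal Mw_0$ has the correct normalization.

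For $\re p>0$, set $u=(a_n/a_0)\mathcal Mu_0$. Its Wronskian with $w$ is $a_n$. It remains to show that $u$ and $\Delta_*$ behave correctly at the tip.

The jump relation is equivalent to (\ref{connect}) with $a=a_n$. With $\hat u=e^{-p\tau}u$, it reads
\[
\sigma_1\hat u(-p)=\frac{a_n(-p)}{a_n(p)}e^{2p\tau}\hat u(p)-\frac{e^{p\tau}w}{a_n(p)} .
\]
Fix $0<q_0<1/2n$, and let $\mathcal C$ be the upward-oriented boundary of the wedge $|\arg(q-q_0)|\leq\pi/4$. The relation continues its left side analytically up to $\mathcal C$. That side tends to $(0,1)^T$ at infinity, because its free counterpart does, while $\mathcal M\to1$, $a_n/a_0\to1$, and the continuation of $\eta$ decays exponentially. Inside the wedge, $-e^{p\tau}w/a_n$ is analytic and has the same limit. Cauchy's formula therefore gives, for $p$ to the left of $\mathcal C$,
\[
\sigma_1\hat u(-p)=\binom01+\int_{\mathcal C}\frac{dq}{2\pi i}\,\frac{a_n(-q)}{a_n(q)}\,\frac{e^{2q\tau}\hat u(q)}{q-p}.
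\]
The ratio $a_n(-q)/a_n(q)$ decays faster than exponentially on $\mathcal C$. Taking $-p\in\mathcal C$ gives a linear equation whose kernel has norm $O(e^{2q_0\tau})$ as $\tau\to-\infty$. Thus $\hat u=(1,0)^T+O(e^{2q_0\tau})$, and $a_n$ is indeed the Jost function of $\Delta_*$.

The $1/p$ term of the same formula, together with $\hat u_2\sim\Delta_*/2p$, gives
\[
\Delta_*=\int_{\mathcal C}\frac{dq}{\pi i}\,\frac{a_n(-q)}{a_n(q)}\,e^{2q\tau}+O(e^{4q_0\tau}).
\]
The estimates may be differentiated in $\tau$, so $\Delta_*$ belongs to the class of Section 2.1. The first singularity of the integrand is at $q=1/2n$, where the ratio behaves as $(m/2)^{1/n}(\frac1{2n}-q)^{-1/n}$. For $q_0>1/4n$ its contribution dominates the error term, and Hankel's integral gives (\ref{tip}).

\end{document}
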